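# ST and TS as product and sum: the classification for all three-valued languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that, over the Strong Kleene connectives, ST is the relational product of the strict and tolerant logics and TS is their relational sum. We determine exactly when these identities hold if the non-classical entries of the truth tables are arbitrary and arbitrary further connectives are allowed. The sum identity holds exactly for the monotone languages. The product identity holds whenever a two-valued test is definable, and for exactly nine other languages up to interdefinability. Seven of the nine have interpolating connecting formulas, and only Strong Kleene has uniform ones. Both identities hold for exactly five languages. We also show that Strong Kleene connecting formulas cannot be kept to polynomial size.

## 1. Introduction

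### 1.1 Setting

Let $\mathbf 3=\{0,u,1\}$, where $u$ is the middle value, and let $B=\{0,1\}$. A **language** is any set of finitary truth functions on $\mathbf 3$ that contains

- the constants $\bot=0$, $\lambda=u$, $\top=1$, and
- connectives $\neg,\wedge,\vee$ that are classical on $B$.

The set may be infinite. Two languages are **equivalent** if they define the same functions.

The language of [BE] is the Strong Kleene language $\mathbf K$, in which $\neg u=u$ and $\wedge,\vee$ are minimum and maximum for $0<u<1$. In the Weak Kleene language $\mathbf W$, the connectives $\neg,\wedge,\vee$ return $u$ whenever an argument is $u$.

A formula is S-true if its value is $1$, and T-true if its value is not $0$. For $X,Y\in\{\mathrm S,\mathrm T\}$, an inference $\Gamma\Rightarrow\Delta$ between finite sets is $XY$-valid if every valuation making all premises $X$-true makes some conclusion $Y$-true. Over $\mathbf K$, SS is $\mathsf K_3$ and TT is $\mathsf{LP}$.

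A **connector** for $\Gamma\Rightarrow\Delta$ is a formula $\chi$ such that $\Gamma\Rightarrow\chi$ is SS-valid and $\chi\Rightarrow\Delta$ is TT-valid. An inference with a connector is always ST-valid. We study four properties of a language.

- **(P) Product.** Every ST-valid inference has a connector. That is, $\mathrm{ST}=\mathrm{SS}\mid\mathrm{TT}$.
- **(I) Interpolation.** Every ST-valid inference has a connector whose variables occur in both $\Gamma$ and $\Delta$.
- **(U) Uniform interpolation.** For every $\Gamma$ and $X\subseteq\operatorname{var}\Gamma$, a single formula with variables in $X$ is a connector for all ST-valid $\Gamma\Rightarrow\Delta$ with $\operatorname{var}\Gamma\cap\operatorname{var}\Delta\subseteq X$.
- **(Σ) Sum.** $\Gamma\Rightarrow\Delta$ is TS-valid iff, for every $\chi$, either $\Gamma\Rightarrow\chi$ is TT-valid or $\chi\Rightarrow\Delta$ is SS-valid. That is, $\mathrm{TS}=\mathrm{TT}\dagger\mathrm{SS}$.

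Clearly (U) implies (I), and (I) implies (P). All four properties are invariant under equivalence.

### 1.2 Previous results

Blomet and Égré [BE] proved (P) and (Σ) for $\mathbf K$. The interpolating form for constant-free classical inferences is due to Milne [M]; see also Přenosil [P].

Da Ré, Szmuc, Chemla and Égré [DSCE] singled out sixteen Boolean normal monotone schemes for $\neg,\wedge,\vee$, ranging from Weak to Strong Kleene. The main open questions of [BE] are whether the product identity survives a change of scheme, and whether it can always be strengthened to interpolation.

The strongest later result I know is Blomet's [Bl]. It classifies this "split" interpolation property for those sixteen schemes, for all pairs of monotonic consequence relations. I claim no priority for statements concerning only those sixteen schemes, apart from Theorem 3 below. Literature other than [BE] is cited from memory.

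### 1.3 New results

Write a unary function $f$ as $[f(0),f(u),f(1)]$. A **test** is either of the functions $[0,0,1]$ and $[0,1,1]$. A language is **test-free** if it defines neither.

We use the following additional connectives:
$$\partial=[u,u,1],\qquad \mu=[1,0,1],\qquad \nu=[u,1,u],$$
$$\pi(x,y)=\begin{cases}u&x=y=u\\1&\text{otherwise,}\end{cases}\qquad\quad \sigma(x,y)=\begin{cases}x&y=u\\1&\text{otherwise.}\end{cases}$$
Finally, $\beta$ is the ternary function with
$$\beta(x,0,1)=1,\qquad \beta(1,x,0)=\beta(0,1,x)=0\qquad(x\in\mathbf 3),\tag{1}$$
with $\beta(0,0,0)=\beta(1,1,1)=1$, and with value $u$ elsewhere. We write $\mathbf W[\dots]$ for an expansion of $\mathbf W$.

Throughout, **monotone** refers to the information order $u\sqsubseteq0$, $u\sqsubseteq1$, unless we are speaking of Boolean functions.

**Theorem 1.** Let $L$ be any language.

1. $L$ satisfies (Σ) iff all its connectives are monotone.
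2. If $L$ defines a test, it satisfies (U), and hence (I) and (P).
3. If $L$ is test-free, it satisfies (P) iff it is equivalent to one of the following nine languages. They are test-free and pairwise inequivalent, and their other properties are as shown.

| Language | (I) | (U) | (Σ) |
|---|---|---|---|
| $\mathbf K$ | yes | yes | yes |
| $\mathbf W$ | yes | no | yes |
| $\mathbf W[\pi]$ | yes | no | yes |
| $\mathbf W[\partial]$ | yes | no | yes |
| $\mathbf W[\beta]$ | no | no | yes |
| $\mathbf W[\mu]$ | yes | no | no |
| $\mathbf W[\mu,\pi]$ | yes | no | no |
| $\mathbf W[\mu,\nu]$ | yes | no | no |
| $\mathbf W[\sigma]$ | no | no | no |

The two main theorems of [BE] are contained in the first row. Up to equivalence, both identities hold for exactly five languages, and the product identity implies interpolation with exactly two exceptions. All four properties are decidable for finite languages, since the definable functions of any given arity can be computed.

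For the original signature the answer is particularly simple.

**Theorem 2.** Of the $3^{11}=177{,}147$ extensions of the classical tables for $\neg,\wedge,\vee$ to $\mathbf 3$, exactly eight fail (P). They are the monotone schemes, other than Weak Kleene, in which neither binary connective is Strong Kleene. All the others satisfy (I). The statement about (P) remains true if $\lambda$ is removed.

The connector constructed in [BE] is a disjunctive normal form, which can be exponentially large. No polynomial construction exists. Here size is the number of variable occurrences.

**Theorem 3.** In $\mathbf K$ there are ST-valid inferences of size $O(n^3)$ all of whose connectors have size $2^{\Omega(n)}$, whatever variables the connectors use.

**Borrowed ideas.** The operator $\mu$ is Halldén's, and $\partial$ is Beaver's. Stable functions are due to Berry [Be]. The function $\beta$ is a variant of the Berry–Plotkin function, whose universality for stable functions I recall as Plotkin's (see [PP]). The induction in Lemma 10 is modelled on the Baker–Pixley argument, and the invariant in Section 7 is one of Sieber's sequentiality relations [S]. Everything needed from these sources is proved below.

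## 2. Preliminaries

Let $C$ denote the set of functions definable in the language under discussion. Put
$$\operatorname{One}(\Gamma)=\{a:\gamma(a)=1\text{ for all }\gamma\in\Gamma\},\qquad \operatorname{Zero}(\Delta)=\{a:\delta(a)=0\text{ for all }\delta\in\Delta\}.$$
An inference is ST-valid iff these sets are disjoint. A formula is a connector iff it is $1$ on the first set and $0$ on the second. Variables of a connector that do not occur in the inference can be replaced by $\bot$, and we always do so.

Suppose the inference is ST-valid and $X$ contains the shared variables. Then the projections $A,Z\subseteq\mathbf 3^X$ of $\operatorname{One}(\Gamma)$ and $\operatorname{Zero}(\Delta)$ are disjoint, because witnesses agreeing on $X$ could be glued into a countermodel. A formula in the variables $X$ is a connector iff it is $1$ on $A$ and $0$ on $Z$.

The **support** of a tuple is $\operatorname{supp}a=\{i:a_i\in B\}$. Two tuples are **compatible** if they have a common $\sqsubseteq$-upper bound, that is, if no coordinate is $0$ in one and $1$ in the other. Their meet is written $a\sqcap b$. A function $f$ is **homogeneous** if whether $f(a)=u$ depends only on $\operatorname{supp}a$.

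For a Boolean function $g$, let $\operatorname{ess}g$ be the set of variables on which it depends. For $V\supseteq\operatorname{ess}g$, let $\langle g\rangle_V$ equal $g$ when all variables in $V$ are Boolean, and $u$ otherwise. It is defined in $\mathbf W$ by any classical formula for $g$ whose variables are exactly $V$.

We use three elementary facts.

**(F1)** In a test-free language, a unary $f\in C$ with $\{f(0),f(1)\}=B$ has $f(u)=u$. Otherwise $f$ or $\neg f$ would be a test. In particular,
$$\neg u=u\wedge1=1\wedge u=u\wedge u=u\vee0=0\vee u=u\vee u=u.$$
Hence $x\vee\neg x=[1,u,1]$ and $x\wedge\neg x=[0,u,0]$.

**(F2)** If $\neg u=u$ and $C$ contains a non-monotone function, then it contains a unary $g$ with $g(u)=1$ and $g(0)\ne1$.

**(F3)** If $\neg u=u$ and $C$ contains a non-homogeneous function, then it contains a unary $f$ with $f(0)=u$ and $f(1)=1$.

For (F2) and (F3), pass between two offending tuples one coordinate at a time. Some single step offends. Fix the other coordinates by constants, and negate the input or output as necessary.

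## 3. The sum identity and three sufficient conditions

**Proof of Theorem 1(1).** Let $T$ be the set of valuations giving no premise the value $0$. Let $N$ be the set of those giving no conclusion the value $1$. The inference is TS-valid iff $T\cap N=\emptyset$.

As observed in [BE], the inference belongs to the sum iff $T$ or $N$ is empty. Sufficiency is immediate, and for necessity one takes $\chi$ to be a fresh variable.

If the language is monotone, each of $T,N$, when nonempty, contains the constant valuation $u$. So (Σ) holds.

Suppose it is not monotone. If $\neg u\in B$, then $\neg p\Rightarrow\neg p$ has $T,N$ nonempty and disjoint. If $\neg u=u$, take $g$ from (F2) and consider
$$p,\ \neg g(\neg p)\ \Rightarrow\ p,\ g(p).$$
Here $T$ is given by $p=1$ and $N$ by $p=0$. In both cases (Σ) fails. ∎

**Proof of Theorem 1(2).** Let $j$ be a definable test, and fix $\Gamma$ and $X$. Below, $c$ ranges over the assignments of constants to those variables outside $X$ that occur in the displayed formulas.

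If $j(u)=0$, the formula $\bigvee_c\bigwedge_{\gamma\in\Gamma}j(\gamma(x,c))$ is $1$ on $A$ and $0$ elsewhere. It witnesses (U).

If $j(u)=1$, then for each relevant $\Delta$ the formula $\bigwedge_c\bigvee_{\delta\in\Delta}j(\delta(x,c))$ is $0$ on $Z$ and $1$ elsewhere. As $\Delta$ varies, these formulas define only finitely many functions $\mathbf 3^X\to B$. The conjunction of one representative of each witnesses (U). ∎

The next lemma uses the normal form of [M, BE]. Its first assertion is well known.

**Lemma 4.** $\mathbf K$ defines exactly the monotone functions, and it satisfies (U).

*Proof.* For $A\subseteq\mathbf 3^X$ put
$$d_A=\bigvee_{a\in A}\Big(\bigwedge_{a_i=1}x_i\wedge\bigwedge_{a_i=0}\neg x_i\Big).$$
If $A$ is upward closed, then $d_A$ is $1$ exactly on $A$. It is $0$ on every upward closed $Z$ disjoint from $A$, since each member of $Z$ is incompatible with each member of $A$.

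The connectives of $\mathbf K$ are monotone, so the projections $A,Z$ of Section 2 are upward closed. Thus $d_A$ witnesses (U). Moreover, any monotone $f$ equals $d_{f^{-1}(1)}\vee(\lambda\wedge\neg d_{f^{-1}(0)})$. ∎

**Lemma 5.** Let $L$ be a monotone expansion of $\mathbf W$. Suppose each formula $\varphi$ has a set $V(\varphi)\subseteq\operatorname{var}\varphi$ such that

- $\varphi(a)\in B$ implies $V(\varphi)\subseteq\operatorname{supp}a$, and
- on Boolean tuples, $\varphi$ depends only on $V(\varphi)$.

Then $L$ satisfies (I).

*Proof.* For an ST-valid inference put $V=\bigcup_{\gamma\in\Gamma}V(\gamma)$, $V'=\bigcup_{\delta\in\Delta}V(\delta)$ and $Y=V\cap V'$. All members of $\operatorname{One}(\Gamma)\cup\operatorname{Zero}(\Delta)$ are Boolean on $Y$.

Suppose $a\in\operatorname{One}(\Gamma)$ and $a'\in\operatorname{Zero}(\Delta)$ agree on $Y$. By monotonicity we may replace both by Boolean tuples above them. The tuple equal to $a$ on $V$ and to $a'$ elsewhere then lies in both sets, which is impossible.

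So some Boolean function $g$ of $Y$ is $1$ on the projection of $\operatorname{One}(\Gamma)$ and $0$ on that of $\operatorname{Zero}(\Delta)$. The formula $\langle g\rangle_Y$ is the required connector. ∎

## 4. Homogeneous languages

Let $f$ be homogeneous and $n$-ary. Its **domain** $\operatorname{dom}f$ is the family of supports on which it takes Boolean values. For $D\in\operatorname{dom}f$, define $f_D:B^n\to B$ by replacing the coordinates outside $D$ with $u$ and applying $f$. Thus $\operatorname{ess}f_D\subseteq D$.

A domain is **principal** if it is empty or has the form $\{D:D\supseteq V\}$. It is **upward** if it is closed under supersets. We call $f$

- **rigid** if all the $f_D$ are equal;
- **anchored** if $\operatorname{ess}f_D\subseteq D'$ for all $D,D'\in\operatorname{dom}f$;
- **locally anchored** if its domain is upward and $\operatorname{ess}f_D\subseteq D'$ for all $D'\subseteq D$ in $\operatorname{dom}f$.

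Rigid functions are anchored.

**Proposition 6.** Up to equivalence there are exactly seven test-free languages whose definable functions are all homogeneous. One is $\mathbf W[\sigma]$, which defines exactly the locally anchored functions. The other six define exactly the following classes.

| | principal domain | upward domain | arbitrary domain |
|---|---|---|---|
| rigid | $\mathbf W$ | $\mathbf W[\pi]$ | $\mathbf W[\nu]$ |
| anchored | $\mathbf W[\mu]$ | $\mathbf W[\mu,\pi]$ | $\mathbf W[\mu,\nu]$ |

*Proof.* **Step 1: the seven classes are closed under composition.** Let $h=f(g_1,\dots,g_k)$ and put $E(D)=\{j:D\in\operatorname{dom}g_j\}$. Then $D\in\operatorname{dom}h$ iff $E(D)\in\operatorname{dom}f$. In that case $h_D$ is $f_{E(D)}$ applied to the functions $(g_j)_D$ with $j\in E(D)$. It follows that principal domains, upward domains and rigidity are each preserved.

Suppose $f$ and the $g_j$ are anchored. Let $i\in\operatorname{ess}h_D$ and $D'\in\operatorname{dom}h$. There is $j\in\operatorname{ess}f_{E(D)}$ with $i\in\operatorname{ess}(g_j)_D$. Since $f$ is anchored, $j\in E(D')$. Since $g_j$ is anchored, $i\in D'$. The same argument works in the locally anchored case, where $D'\subseteq D$ implies $E(D')\subseteq E(D)$.

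Each class contains the projections and the connectives of $\mathbf W$. None contains a test, since a test is neither anchored nor locally anchored.

For the rest of the proof, let $C$ be test-free and consist of homogeneous functions. By (F1) and homogeneity, its $\neg,\wedge,\vee$ are those of $\mathbf W$.

**Step 2: domains.** Identify each domain with its indicator, a Boolean function of the indicator vector of $D$. The domains of members of $C$ form a class $Q$ that is closed under composition and contains the projections, the constants and conjunction. There are only three such classes, as is familiar from Post's lattice:

- If $Q$ contains a non-monotone Boolean function, substituting constants yields negation. Then $Q$ contains all domains.
- Otherwise, suppose some domain has distinct minimal members $D,D'$. Substitute $1$ on $D\cap D'$, $x$ on $D\setminus D'$, $y$ on $D'\setminus D$, and $0$ elsewhere. This yields $x\vee y$, so $Q$ consists of all upward domains.
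- Otherwise $Q$ consists of the principal domains.

For $U\in Q$, let $1_U$ be the function with domain $U$ whose only Boolean value is $1$. It lies in $C$, since it equals $f\vee\neg f$ for any $f$ with domain $U$. Hence $C$ contains every rigid function with domain $U\in Q$, because such a function has the form $1_U\wedge\langle g\rangle_{\operatorname{ess}g}$.

**Step 3: a substitution.** Let $f\in C$ and $D,D'\in\operatorname{dom}f$. Call the pair $(D,D')$ *admissible* if $D'\subseteq D$ or $Q$ contains all domains. For $b\in B^n$ put
$$h_k=\begin{cases}[b_k,b_k,b_k]&k\in D\cap D',\\ [b_k,u,b_k]&k\in D\setminus D',\\ [u,b_k,u]&k\in D'\setminus D,\\ [u,u,u]&\text{otherwise.}\end{cases}$$
If the pair is admissible, all $h_k$ lie in $C$ by Step 2. Therefore so does
$$f(h_1(x),\dots,h_n(x))=[f_D(b),f_{D'}(b),f_D(b)].\tag{2}$$
We also have
$$\operatorname{ess}f_D\subseteq D'\quad\text{for every admissible pair.}\tag{3}$$
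Indeed, suppose $i\in\operatorname{ess}f_D\setminus D'$. Choose $b$ so that flipping $b_i$ changes $f_D(b)$, and replace $h_i$ by the identity. The resulting unary function contradicts (F1).

**Step 4: non-rigid functions.** If all members of $C$ are rigid, Step 2 identifies $C$. Suppose $f\in C$ is not rigid. Then some admissible pair has $f_D\ne f_{D'}$: when the domain is upward, take $D=\{1,\dots,n\}$. For suitable $b$, the function (2) is $\mu$ or $\neg\mu$. Thus $\mu\in C$.

Consequently $C$ contains
$$\varepsilon_D=\bigwedge_{i\in D}\mu(x_i)\wedge\bigwedge_{i\notin D}\neg\mu(x_i),$$
which is $1$ on tuples with support $D$ and $0$ elsewhere. Every anchored $g$ with domain $U\in Q$ now lies in $C$, because
$$g=1_U\wedge\bigvee_{D\in U}\big(\varepsilon_D\wedge\langle g_D\rangle_{\operatorname{ess}g_D}\big).$$
If all members of $C$ are anchored, this identifies $C$.

**Step 5: non-anchored functions.** Suppose $f\in C$ is not anchored. By (3), $Q$ does not contain all domains. Nor is $\operatorname{dom}f$ principal, for then (3), applied with its least member as $D'$, would make $f$ anchored. So $Q$ consists of the upward domains, and by (3) every member of $C$ is locally anchored.

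Choose $D,D'\in\operatorname{dom}f$ and $i\in\operatorname{ess}f_D\setminus D'$. Choose $b$ so that flipping $b_i$ changes $f_D(b)$. In $f$, substitute $x$ at position $i$, the formula $y\vee\neg y$ at positions in $D'\setminus D$, and $h_k(x)$ at every other position $k$.

After a possible negation, the resulting $t\in C$ satisfies $t(x,u)=x$ for Boolean $x$. By (F1) this also holds for $x=u$. For Boolean $y$, the substituted tuple has support containing $D'$, so $t(x,y)$ is Boolean. Hence $\sigma=t\vee\mu(y)\in C$.

Now let $g$ be locally anchored with domain $U$. For $D\in U$ put
$$r_D=\sigma\big(\langle g_D\rangle_{\operatorname{ess}g_D},\ 1_{\{E\,:\,E\not\subseteq D\}}\big)\in C.$$
Consider a tuple with support $E\in U$. If $E\not\subseteq D$, then $r_D=1$ there. If $E\subseteq D$, then $\operatorname{ess}g_D\subseteq E$, so $r_D$ is Boolean there and is given by $g_D$. Therefore
$$g=1_U\wedge\bigvee_{D\in U}(\varepsilon_D\wedge r_D)\in C.$$
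So $C$ is the class of locally anchored functions.

**Step 6: generators.** The function $\pi$ is rigid with an upward, non-principal domain. The function $\nu$ is rigid with a non-upward domain. The function $\mu$ is anchored and non-rigid, with a principal domain. The function $\sigma$ is locally anchored but not anchored.

These facts distinguish the seven classes. By Step 1, each listed language lies within its stated class. By Steps 2–5, it defines the whole class. ∎

**Proposition 7.** Among these seven languages, $\mathbf W[\nu]$ fails (P), $\mathbf W[\sigma]$ satisfies (P) but not (I), and the other five satisfy (I).

*Proof.* For anchored $f$, put $V(f)=\bigcup_{D\in\operatorname{dom}f}\operatorname{ess}f_D$. Then $f(a)\in B$ implies $V(f)\subseteq\operatorname{supp}a$. Also, $f(a)$ is determined by $\operatorname{supp}a$ and the restriction of $a$ to $V(f)$.

Since the connectives are Weak Kleene, we may replace $\Gamma$ by $\varphi=\bigwedge\Gamma$ and $\Delta$ by $\psi=\bigvee\Delta$.

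*The languages $\mathbf W$ and $\mathbf W[\pi]$.* These are monotone, so Lemma 5 applies.

*The language $\mathbf W[\nu]$.* The inference $\nu(p)\Rightarrow p\wedge\neg p$ is ST-valid. A connector must be $[0,1,0]$, which is not rigid.

*The three anchored languages containing $\mu$.* Let $\varphi\Rightarrow\psi$ be ST-valid. Let $X$ be the set of shared variables and let $A,Z$ be the projections to $X$. Put $Y=V(\varphi)\cap V(\psi)$. All members of $A\cup Z$ are Boolean on $Y$.

Suppose $a\in A$ and $a'\in Z$ have the same support and agree on $Y$. Let $c$ equal $a$ on $X\cap V(\varphi)$ and $a'$ elsewhere. Then $c$ has that same support and agrees with $a'$ on $X\cap V(\psi)$. Hence $c\in A\cap Z$, a contradiction.

So for each $D\subseteq X$ there is a Boolean function $g^D$ of $Y$ that is $1$ on the members of $A$ with support $D$ and $0$ on those of $Z$. The formula $\bigvee_{D\subseteq X}(\varepsilon_D\wedge\langle g^D\rangle_Y)$, with $\varepsilon_D$ formed over $X$, witnesses (I).

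*The language $\mathbf W[\sigma]$.* Let $\varphi\Rightarrow\psi$ be ST-valid. Regard both formulas as functions of all variables of the inference, with domains $U$ and $U'$.

Define a homogeneous $\chi$ with domain $U\cup U'$ as follows. Put $\chi_D=1$ for $D\in U\setminus U'$, and $\chi_D=0$ for $D\in U'\setminus U$. For $D\in U\cap U'$, validity gives $\varphi_D\le\psi_D$. Obtain $\chi_D$ from $\varphi_D$ by existentially quantifying the variables outside $\operatorname{ess}\psi_D$. Then
$$\varphi_D\le\chi_D\le\psi_D,\qquad \operatorname{ess}\chi_D\subseteq\operatorname{ess}\varphi_D\cap\operatorname{ess}\psi_D.$$
The inclusion shows that $\chi$ is locally anchored, hence definable. By construction it is a connector.

To refute (I), consider
$$\sigma(p,q),\ \neg(\mu(p)\wedge\mu(q))\ \Rightarrow\ p.$$
Both premises are $1$ exactly at $(p,q)=(1,u),(u,0),(u,1)$. So the inference is ST-valid, and a connector in $p$ alone would be the test $[0,1,1]$. ∎

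## 5. Non-homogeneous languages

**Lemma 8.** Suppose $C$ is test-free and contains a non-homogeneous function. Then $\partial\in C$. If (P) also holds, every member of $C$ is monotone.

*Proof.* By (F3), $C$ contains a function $f$ equal to $[u,u,1]$, $[u,1,1]$ or $[u,0,1]$. In the first case $f=\partial$. In the second, $\partial(x)=f(\neg f(\neg x))$.

In the third case, $f$ and $\neg$ generate all permutations of $\mathbf 3$. Composing with permutations turns any unary function with exactly two values into a test. If $u\wedge0\ne0$, then $x\wedge0$ is such a function. If $u\wedge0=0$, then $u\wedge x=[0,u,u]$ is one. So the third case is impossible.

Suppose $C$ is not monotone, and take $g$ from (F2). Then $h(x)=g(\neg\partial(\neg x))$ is $[g(0),1,1]$, with $g(0)\ne1$. The inference $h(p)\Rightarrow p$ is ST-valid, and a connector would be the test $[0,1,1]$. So (P) fails. ∎

Call $f$ **infectious** if it returns $u$ whenever an argument on which it depends is $u$.

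**Lemma 9.** $\mathbf W[\partial]$ defines exactly the infectious functions, and it satisfies (I).

*Proof.* The generators are infectious, and composition preserves this property. Conversely, let $f$ be infectious and depend on exactly the variables $V$. On $B^V$, let $d$ be the Boolean function indicating where $f$ is Boolean, and let $g$ be a Boolean function agreeing with $f$ there. Then $f=\langle g\rangle_V\wedge\partial(\langle d\rangle_V)$. Lemma 5 applies with $V(f)=V$. ∎

A monotone $f$ is **stable** if $f(a\sqcap b)=f(a)\sqcap f(b)$ for all compatible $a,b$. Stable functions are closed under composition. For monotone $f$, stability is equivalent to each of the following:

- $f^{-1}(0)$ and $f^{-1}(1)$ are closed under meets of compatible pairs;
- the minimal elements of $f^{-1}(B)$ are pairwise incompatible.

The first is a restatement, because compatible tuples cannot have different Boolean values. It implies the second by minimality. Conversely, under the second condition, two compatible members of $f^{-1}(B)$ lie above the same minimal element, and so does their meet.

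Define the conditional $\kappa$ by
$$\kappa(1,p,q)=p,\qquad\kappa(0,p,q)=q,\qquad\kappa(u,p,q)=u.$$

**Lemma 10.** If a monotone language defines $\kappa$ and some function $\beta'$ satisfying the equations (1), then it defines every stable function.

*Proof.* We first show that any prescription of Boolean values at pairwise incompatible tuples $a^1,\dots,a^k$ is realized by a member of $C$. We use induction on $k$. Constant prescriptions are realized by constants, and a non-constant prescription with $k=2$ is realized by a literal.

Let $k\ge3$ and let the prescription be non-constant. After renumbering and possibly negating, its first three values are $1,0,0$. By induction, for $j=1,2,3$ we can choose $t_j\in C$ with any Boolean values at the tuples other than $a^j$. Choose them so that $(t_1,t_2,t_3)$ has the form
$$(*,0,1)\text{ at }a^1,\qquad(1,*,0)\text{ at }a^2,\qquad(0,1,*)\text{ at }a^3.$$
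At each remaining tuple, make it $(0,0,1)$ or $(1,0,0)$ according as the prescribed value is $1$ or $0$. Then $\beta'(t_1,t_2,t_3)$ realizes the prescription.

Now let $f$ be stable, and let $a^1,\dots,a^k$ be the minimal elements of $f^{-1}(B)$. Choose $\chi_j\in C$ with value $1$ at $a^j$ and $0$ at the other $a^l$. Let $f_j$ equal $f(a^j)$ on tuples above $a^j$, and $u$ elsewhere. It is definable by nested uses of $\kappa$ that check the coordinates in $\operatorname{supp}a^j$. Then
$$f=\kappa\big(\chi_1,f_1,\kappa(\chi_2,f_2,\dots\kappa(\chi_k,f_k,\lambda)\dots)\big).$$
Indeed, above $a^j$ the right side selects $f_j$, by monotonicity of the $\chi_l$. At a tuple above no $a^j$, every branch has value $u$. ∎

**Lemma 11.** $\mathbf W[\beta]$ defines exactly the stable functions. It satisfies (P) but not (I).

*Proof.* The generators are stable by the criterion on minimal elements. Also
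$$\kappa(y,p,q)=\beta(p,y,\top)\wedge\beta(q,\neg y,\top),$$
so Lemma 10 gives the first assertion.

For an ST-valid inference, $\operatorname{One}(\Gamma)$ and $\operatorname{Zero}(\Delta)$ are disjoint, upward closed, and closed under compatible meets. So the function that is $1$ on the first set, $0$ on the second and $u$ elsewhere is stable. This proves (P).

The inference $\kappa(y,p,q)\Rightarrow p,q$ is ST-valid. A connector $\chi(p,q)$ would satisfy $\chi(1,u)=\chi(u,1)=1$ and $\chi(0,0)=0$. Stability would give $\chi(u,u)=1$, contradicting monotonicity. So (I) fails. ∎

**Proposition 12.** A test-free language that satisfies (P) and defines a non-homogeneous function is equivalent to $\mathbf W[\partial]$, $\mathbf W[\beta]$ or $\mathbf K$.

*Proof.* By Lemma 8, $C$ is monotone and contains $\partial$. If all its members are infectious, its basic connectives are Weak Kleene, and Lemma 9 identifies it with $\mathbf W[\partial]$. Otherwise we apply (P) up to three times.

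**Step 1: $\kappa\in C$.** Take $f\in C$ that depends on its $i$th argument and has $f(a)\in B$ for some $a$ with $a_i=u$. Fix values $b_k$, for $k\ne i$, at which $f$ is a non-constant function of argument $i$. By monotonicity this unary function sends $u$ to $u$, and sends some $c\in B$ into $B$.

For $k\ne i$, choose a unary $h_k\in C$ with $h_k(1)=a_k$ and $h_k(0)=b_k$. All nine pairs of values are available from the three constants and
$$x,\quad\neg x,\quad\partial x,\quad\neg\partial x,\quad\partial\neg x,\quad\neg\partial\neg x.$$
In $f$, substitute $h_k(y)$ at each position $k\ne i$. At position $i$, substitute $\partial z$ if $c=1$, and $\neg\partial z$ if $c=0$. Apply $[1,u,1]$ to the result. We obtain $h\in C$ with
$$h(1,z)=1,\qquad h(0,z)=\partial z.$$

Consider the inference
$$y\vee\neg y,\ h(\neg y,p),\ h(y,q)\ \Rightarrow\ y\wedge\neg y,\ \neg h(\neg y,\neg p),\ \neg h(y,\neg q).$$
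Its sets One and Zero are $\kappa^{-1}(1)$ and $\kappa^{-1}(0)$. It is therefore ST-valid and has a connector $\chi$. We have $\chi(1,p,q)=p$ and $\chi(0,p,q)=q$, using (F1) when the selected argument is $u$. Monotonicity then gives $\chi(u,p,u)=\chi(u,u,q)=u$. Hence
$$\kappa(y,p,q)=\chi\big(y,\chi(y,p,\lambda),\chi(y,\lambda,q)\big).$$

**Step 2: $C$ contains all stable functions.** Consider
$$\neg y,\ z\ \Rightarrow\ \kappa(x,z,\neg y).\tag{4}$$
In the coordinates $(x,y,z)$, One consists of the tuples $(*,0,1)$, and Zero of the tuples $(1,*,0)$ and $(0,1,*)$. So (4) is ST-valid, and any connector satisfies (1). Lemma 10 applies. If all members of $C$ are stable, the language is equivalent to $\mathbf W[\beta]$.

**Step 3: an unstable function yields $\mathbf K$.** Suppose $f\in C$ is not stable. After a possible negation, there are compatible $a,b$ with $f(a)=f(b)=1$ and $f(a\sqcap b)=u$. Substitute in position $i$:

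- the constant $a_i$, if $a_i=b_i$;
- $\partial p$ or $\neg\partial p$, if $b_i=u$ and $a_i$ is $1$ or $0$ respectively;
- $\partial q$ or $\neg\partial q$, if $a_i=u$ and $b_i$ is $1$ or $0$ respectively.

The resulting $t(p,q)$ is $1$ exactly when $p=1$ or $q=1$. So $t(p,q)\Rightarrow p,q$ is ST-valid. A connector is $1$ whenever an argument is $1$, and is $0$ at $(0,0)$. Monotonicity forces its other three values to be $u$. It is therefore Strong Kleene disjunction. By De Morgan's law and Lemma 4, $C$ consists of all monotone functions. ∎

## 6. Completion of the proof of Theorem 1

Propositions 6 and 7 give exactly six homogeneous test-free languages with (P). Proposition 12 and Lemmas 4, 9 and 11 give three more.

Those three are monotone, hence test-free, and they define the non-homogeneous function $\partial$. They are pairwise inequivalent, because $\kappa$ is stable but not infectious, and Strong Kleene disjunction is not stable. The same results establish column (I) of the table.

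The first five languages in the table are monotone. The last four define $\mu$, which is not monotone. Part (1) therefore gives column (Σ).

Finally, suppose a test-free language satisfies (U). Take $\Gamma=\{p,q\}$ and $X=\{p,q\}$. A common connector for $\Gamma\Rightarrow p$ and $\Gamma\Rightarrow q$ is $1$ at $(1,1)$, and is $0$ whenever an argument is $0$. By (F1) its other three values are $u$, so it is Strong Kleene conjunction. That function is neither homogeneous nor stable, so by Proposition 12 the language is equivalent to $\mathbf K$. Together with Lemma 4, this gives column (U). ∎

## 7. Proof of Theorem 2

There is one free table entry for $\neg$ and there are five for each binary connective. This gives $3^{11}$ schemes.

If one of the equalities displayed in (F1) fails, then one of
$$\neg\neg x,\quad x\wedge\top,\quad\top\wedge x,\quad x\wedge x,\quad x\vee\bot,\quad\bot\vee x,\quad x\vee x$$
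is a test. If $u\wedge0=1$, then $x\wedge\neg(x\wedge\bot)$ is a test. The cases $0\wedge u=1$, $u\vee1=0$ and $1\vee u=0$ are symmetric or dual.

In all these cases Theorem 1 gives (I). Moreover, the test $j$ is defined without $\lambda$. If $j(u)=0$ then $\bigwedge_\gamma j(\gamma)$ is a connector, and if $j(u)=1$ then $\bigvee_\delta j(\delta)$ is one. So (P) also holds without $\lambda$.

The remaining schemes have $u\wedge0,\ 0\wedge u\in\{0,u\}$ and $u\vee1,\ 1\vee u\in\{1,u\}$. These are the sixteen monotone schemes. Seven of them contain a Strong Kleene binary connective, and so define both by De Morgan's law. One is Weak Kleene. For these eight, Lemmas 4 and 5 provide interpolating connectors that do not use $\lambda$.

Each of the other eight contains a non-commutative binary connective. By exchanging arguments and using De Morgan's law, it defines McCarthy's conjunction $\wedge_\ell$, with $0\wedge_\ell u=0$ and $u\wedge_\ell0=u$, and the dual $\vee_\ell$. Thus it defines
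$$\kappa(y,p,q)=(y\wedge_\ell p)\vee_\ell(\neg y\wedge_\ell q).$$
So the ST-valid inference (4) is expressible without any constants.

Call a triple of truth values *good* if it is constant or contains $u$. We claim that every formula in $x,y,z$ has a good triple of values at
$$(u,0,1),\qquad(1,u,0),\qquad(0,1,u).$$
This holds for variables and constants, and negation preserves it.

Neither binary connective is Strong Kleene, so each has an argument place at which $u$ forces the output $u$. If the triple in that place contains $u$, so does the output triple. If it is constant, the output is obtained by applying one monotone unary function to the other triple. Such a function is constant or fixes $u$, so the output is again good. This proves the claim.

A connector for (4) would have the triple $(1,0,0)$, which is not good. So (P) fails for these eight schemes, with or without $\lambda$. ∎

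## 8. Proof of Theorem 3

We use the theorem of Raz and Wigderson [RW], in its standard formula-size form: *every Boolean formula over $\wedge,\vee$ and constants that decides, from the edge variables, whether a bipartite graph with $n+n$ vertices has a perfect matching has size $2^{\Omega(n)}$.* The reduction is in the spirit of monotone feasible interpolation [K] and of lower bounds for hazard-free circuits [IKL+].

Let the vertices be $r_1,\dots,r_n,c_1,\dots,c_n$. We use variables $x_{ij}$ and $y_{ij}$, and variables $z_{t,v}$ for $1\le t<n$ and each vertex $v$. The premises $\Gamma_n$ are all formulas
$$\bigvee_j y_{ij},\qquad \neg y_{ij}\vee\neg y_{kj}\ \ (i\ne k),\qquad \neg y_{ij}\vee x_{ij}.$$
The conclusions $\Delta_n$ are all formulas
$$z_{t,v}\wedge z_{t,w}\ \ (v\ne w),\qquad x_{ij}\wedge\bigwedge_t(\neg z_{t,r_i}\wedge\neg z_{t,c_j}).$$
The total size is $O(n^3)$.

At a Boolean valuation, truth of all premises says that $y$ is a perfect matching of the graph $x$. Falsity of all conclusions implies that $z$ lists a vertex cover with at most $n-1$ vertices. These cannot both hold. By monotonicity, any ST-countermodel extends to a Boolean one. So $\Gamma_n\Rightarrow\Delta_n$ is ST-valid.

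Let $\chi$ be a connector. Push negations to the leaves and simplify negated constants, which does not change the size. Form $\chi^*$ by replacing every $y$-literal with $\top$, and every $z$-literal, every $\neg x_{ij}$ and every $\lambda$ with $\bot$. Then $\chi^*$ is a Boolean formula over $\wedge,\vee$ and constants, and it is no larger than $\chi$.

We use the following observation, which is immediate by induction. If a Strong Kleene $\wedge,\vee$-formula has value $b\in B$, it keeps that value when the leaves of value $b$ are left unchanged and the other leaves are changed arbitrarily.

Suppose a graph $G$ has a perfect matching. Let $y$ encode one, set every $z$-variable to $u$, and set $x_{ij}$ to $1$ on edges and $u$ on non-edges. All premises are $1$, so $\chi=1$. Each leaf of value $1$ is $\top$, a $y$-literal, or an unnegated variable for an edge. All of these become true in $\chi^*$ at $G$. Hence $\chi^*(G)=1$.

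Suppose $G$ has no perfect matching. By König's theorem it has a vertex cover of size at most $n-1$. Let $z$ encode one, set every $y$-variable to $u$, and set $x_{ij}$ to $u$ on edges and $0$ on non-edges. All conclusions are $0$, so $\chi=0$. Each leaf of value $0$ is $\bot$, a $z$-literal, or an unnegated variable for a non-edge. All of these become false in $\chi^*$ at $G$. Hence $\chi^*(G)=0$.

So $\chi^*$ decides perfect matching, and $\chi$ has size $2^{\Omega(n)}$. ∎

**Scope.** Theorem 1 uses the three constants present in the language of [BE]. Theorem 2 removes $\lambda$ for the original signature. I do not classify arbitrary signatures without $\lambda$.

## References

- [Be] G. Berry, Stable models of typed λ-calculi, ICALP 1978.
- [Bl] Q. Blomet, Split interpolation: refining Craig's theorem via three-valued logics, arXiv, 2025.
- [BE] Q. Blomet and P. Égré, ST and TS as product and sum, arXiv, 2024.
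- [DSCE] B. Da Ré, D. Szmuc, E. Chemla and P. Égré, On three-valued presentations of classical logic, *Review of Symbolic Logic*, 2024.
- [IKL+] C. Ikenmeyer, B. Komarath, C. Lenzen, V. Lysikov, A. Mokhov and K. Sreenivasaiah, On the complexity of hazard-free circuits, *Journal of the ACM*, 2019.
- [K] J. Krajíček, Interpolation theorems, lower bounds for proof systems, and independence results for bounded arithmetic, *Journal of Symbolic Logic*, 1997.
- [M] P. Milne, A non-classical refinement of the interpolation property for classical propositional logic, *Logique et Analyse*, 2016.
- [P] A. Přenosil, Cut elimination, identity elimination, and interpolation in super-Belnap logics, *Studia Logica*, 2017.
- [PP] R. Pucella and P. Panangaden, On the expressive power of first-order boolean functions in PCF, *Theoretical Computer Science*, 2001.
- [RW] R. Raz and A. Wigderson, Monotone circuits for matching require linear depth, *Journal of the ACM*, 1992.
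- [S] K. Sieber, Reasoning about sequential functions via logical relations, in *Applications of Categories in Computer Science*, 1992.
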